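# Risk-Sensitive Adaptive Linear Quadratic Control: Achievable Costs and the Price of Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential-of-quadratic criterion is the standard model of risk aversion in linear stochastic control. We consider its infinite-horizon version when the system matrices are unknown and must be learned along a single trajectory. It will be shown that, unlike in the risk-neutral case, no adaptive controller attains the known-parameter optimal cost on an open set of systems, however small the risk parameter is. We then give a necessary and sufficient condition, in terms of one family of Riccati equations, for a prescribed continuous cost function to be achievable on a compact convex set of systems. Sufficiency holds for every such set of stabilizable systems when the risk parameter is small, and for any risk parameter when a common robust controller exists. The unavoidable loss is of the exact order of the risk parameter, with an explicit local constant. For small risk parameters it vanishes if the input matrix is known.

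## I. Introduction

In engineering and finance, a controller is often judged by its rare large losses as well as by its average behavior. Risk-sensitive control takes both into account by minimizing an exponential moment of the accumulated cost.

The linear exponential quadratic Gaussian (LEQG) problem was introduced by Jacobson [1] and developed by Whittle [2]. Its infinite-horizon version is solved by the Riccati equation of a zero-sum differential game and is closely tied to $H^\infty$ control (see [3]–[5]). All of these works take the system matrices as given.

For unknown matrices and the ordinary average quadratic cost, the theory is well developed. The main obstacle is that different systems can behave identically in closed loop [6]. It has been overcome by cost-biased estimation [7], [8], and by weighted least squares with diminishing excitation [9], [10]. The resulting controllers are self-optimizing, that is, they attain the same long-run cost as if the system were known. In discrete time, the optimal regret is of order $\sqrt T$ up to logarithms [11], [12].

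Much less is known for the exponential criterion. Dey and Moore [13] derived a dynamic programming equation for risk-sensitive dual control, and Duncan, Pasik-Duncan and Stettner [14] gave almost optimal adaptive procedures for a class of ergodic Markov processes. The closest work is that of Xu, Gao and He [15]. They obtained logarithmic and square-root regret for discrete-time LEQG control in the episodic setting, where the state is reset and the risk of each episode is evaluated separately. They left the infinite-horizon, non-episodic problem and lower bounds as open questions. Minimax adaptive control [16]–[18] treats the related deterministic problem of bounding the $L^2$ gain. Almost sure convergence results do not answer these questions, because an exponential moment is governed by events of exponentially small probability, on which the data are misleading.

In this paper, we solve the non-episodic problem in continuous time. Firstly, we prove a lower bound for all controllers. It shows that self-optimization is impossible, so the regret is linear in time, and we prove this conclusion in the discrete-time model of [15] as well. Secondly, we construct a controller that matches the lower bound, which determines all achievable continuous cost functions. Thirdly, we compute the loss due to adaptation for small risk parameters.

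Several ingredients have earlier sources. The lower bound uses the entropy representation of exponential costs [5] and the perturbations that leave the optimal closed loop unchanged, as in [12]. The matching condition is of the type of Blackwell's approachability theorem [19], and we enforce it with exponential weights [20] applied to cost-biased scores [7]. Terms that reward disagreement between models also appear in [17] and [21]. A related conflict between optimal learning and tail risk is known for bandits [22]. The switching rules use hysteresis [23] and a cyclic search among controllers, in the spirit of [24].

Section II formulates the problem, describes the controller and states the results. Section III contains the proofs, and Section IV concludes. The lemmas are proved in the Appendix.

## II. Problem Formulation and Main Results

### A. Problem Formulation

Consider the system

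$$dx=\theta z\,dt+dw,\qquad \theta=[A,B],\qquad z=\begin{bmatrix}x\\u\end{bmatrix},\qquad x(0)=x_0, \tag{1}$$

where $x\in\mathbb R^n$ is observed, $u\in\mathbb R^m$ is the input, and $w$ is a standard Wiener process. A known nonsingular noise matrix can be reduced to this case by a change of coordinates. The parameter $\theta$ is unknown and belongs to a known set $\Theta$. We write $|\cdot|$ for the Euclidean or Frobenius norm, and $C,c$ for positive constants that may change from line to line.

*Definition 1:* A controller is a nonanticipative functional of $x$ and of a random element independent of $w$. It is *admissible* if, for every $\theta\in\Theta$, (1) has a weak solution on $[0,\infty)$ with $\int_0^T|u|^2dt<\infty$ a.s. for all $T$.

The laws $\mathbb P_\theta$ of an admissible controller are equivalent on each finite interval and are related by Girsanov's formula [25, Ch. 7].

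Let $Q>0$, $R>0$, $W=\operatorname{diag}(Q,R)$ and $q(z)=z^{\mathsf T}Wz$. For a risk parameter $\varepsilon>0$, the cost is

$$J_T(\theta,u)=\frac2\varepsilon\log\mathbb E_\theta\exp\Big(\frac\varepsilon2\int_0^Tq(z)\,dt\Big),\qquad J(\theta,u)=\limsup_{T\to\infty}\frac{J_T(\theta,u)}T .$$

The first assumption says that each known-parameter problem is well posed.

**A1)** $\Theta$ is compact and convex. For every $\theta\in\Theta$, the equation

$$A^{\mathsf T}P+PA+Q-P(BR^{-1}B^{\mathsf T}-\varepsilon I)P=0 \tag{2}$$

has a solution $P^*(\theta)>0$ for which $A_*=A-(BR^{-1}B^{\mathsf T}-\varepsilon I)P^*$ is stable.

When $\theta$ is known, the optimal cost is $J^*(\theta)=\operatorname{tr}P^*(\theta)$, attained by the gain $K^*(\theta)=-R^{-1}B^{\mathsf T}P^*(\theta)$ [4]. By the implicit function theorem, $P^*$ is smooth in $(\theta,\varepsilon)$. For the same reason, A1) holds for all small $\varepsilon$ if $\Theta$ is a compact convex set of stabilizable pairs. We write $P^0(\theta)$ and $K^0(\theta)$ for the solution and the gain at $\varepsilon=0$.

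The second assumption is needed only to construct a controller.

**A2)** At least one of the following holds.

(a) There are $\bar K$ and $\bar P>0$ such that, for all $\theta\in\Theta$,
$$(A+B\bar K)^{\mathsf T}\bar P+\bar P(A+B\bar K)+Q+\bar K^{\mathsf T}R\bar K+\varepsilon\bar P^2<0 .$$

(b) $\varepsilon\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(\Theta,Q,R)>0$ is specified in the proof of Lemma 3.

Case (b) does not require a common stabilizing gain.

*Definition 2:* A function $\lambda:\Theta\to\mathbb R$ is *achievable* if some admissible $u$ satisfies $J(\theta,u)\le\lambda(\theta)$ for all $\theta\in\Theta$. A controller that achieves $J^*$ is *self-optimizing*. The *price of adaptation* is

$$\rho(\varepsilon)=\inf_u\sup_{\theta\in\Theta}\,[J(\theta,u)-J^*(\theta)].$$

### B. The Averaged Riccati Equation

By a *prior* we mean a probability $p$ with weights $p_i$ on finitely many points $\theta_i\in\Theta$. Put

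$$\theta_p=\sum_ip_i\theta_i,\qquad S_p=\sum_ip_i(\theta_i-\theta_p)^{\mathsf T}(\theta_i-\theta_p),\qquad\langle\lambda,p\rangle=\sum_ip_i\lambda(\theta_i).$$

For $S\ge0$ and symmetric $P$, define

$$F_{\theta,S}(P;z)=z^{\mathsf T}(W-S/\varepsilon)z+2x^{\mathsf T}P\theta z+\varepsilon|Px|^2 .$$

Let $S^{uu}$ be the lower right $m\times m$ block of $S$, and let $R_S=R-S^{uu}/\varepsilon$. If $R_S>0$, define the symmetric matrix $\mathcal R_{\theta,S}(P)$ by

$$x^{\mathsf T}\mathcal R_{\theta,S}(P)x=\min_uF_{\theta,S}(P;z).$$

Thus (2) reads $\mathcal R_{\theta,0}(P)=0$. We omit the index $\theta$ when it is fixed.

*Definition 3:* The *value* of a prior is

$$g(p)=\sup\{\operatorname{tr}P:\ \mathcal R_{\theta_p,S_p}(P)=0,\ P\le P^*(\theta_p)\}.$$

We set $g(p)=-\infty$ if $R_{S_p}$ is not positive definite or if there is no such $P$.

*Remark 1:* The equation in Definition 3 is the LEQG equation of the mean model, with $S_p/\varepsilon$ subtracted from the weights. The subtracted term rewards states and inputs on which the models disagree.

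### C. The Adaptive Controller

Let $\lambda$ be continuous and satisfy

$$\langle\lambda,p\rangle\ge g(p)\quad\text{for every prior }p. \tag{3}$$

Write $\mu(p)=(\theta_p,S_p,\langle\lambda,p\rangle)$. By Carathéodory's theorem, the set $\mathcal M$ of these triples is compact.

The controller has two modes. It starts in the *learning mode* and stays there until $|x|$ reaches a radius $r>|x_0|$. It then runs the *safeguard* of Lemma 3, and returns to the learning mode when the safeguard stops. Let $\chi(t)$ be the indicator of the learning mode.

Fix a finite grid $\theta_1,\dots,\theta_N$ in $\Theta$ and a rate $\eta>0$. Starting from $L_i=0$, define

$$dL_i=\chi\Big[\frac2\varepsilon(\theta_iz)^{\mathsf T}dx-\frac1\varepsilon|\theta_iz|^2dt-\lambda(\theta_i)\,dt\Big],\qquad p_i=\frac{e^{\eta L_i}}{\sum_le^{\eta L_l}}. \tag{4}$$

So $-\varepsilon L_i$ is a weighted least-squares criterion, biased against models with a high target cost.

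Lemma 4 supplies finitely many feedbacks $k_j$, each attached to a member $O_j$ of an open cover of $\mathcal M$. By Lebesgue's number lemma, there are $\sigma>0$ and a Borel map $j(\cdot)$ on the simplex such that $\mu(p)\in O_{j(\hat p)}$ whenever $|p-\hat p|\le\sigma$. The controller stores a vector $\hat p$, initially uniform, and replaces it by the current $p$ whenever $|p-\hat p|=\sigma$. In the learning mode it applies

$$u=k_{j(\hat p)}(x). \tag{5}$$

At deterministic times $t_1<t_2<\cdots$, the scores and $\hat p$ are reset and the design parameters are refined, as specified in Section III-B.

### D. The Main Results

*Theorem 1:* Let A1) hold, and let $p$ be a prior. Every admissible controller with $J(\theta_p,u)<\infty$ satisfies

$$\sum_ip_iJ(\theta_i,u)\ge g(p).$$

*Theorem 2:* Let A1) and A2) hold. A continuous function $\lambda$ is achievable if and only if it satisfies (3). In that case it is achieved by the controller of Section II-C. In particular,

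$$\rho(\varepsilon)=\sup_p\,[g(p)-\langle J^*,p\rangle], \tag{6}$$

and the infimum defining $\rho(\varepsilon)$ is attained.

*Theorem 3:* Let A1) hold. Suppose that $\theta$ and $\theta_\pm=\theta\pm E[-K^*(\theta),I]$ belong to $\Theta$, where $E\in\mathbb R^{n\times m}$, $E\ne0$ and $E^{\mathsf T}E<\varepsilon R$. Then every admissible controller with $J(\theta,u)<\infty$ satisfies

$$\tfrac12\big[J(\theta_+,u)+J(\theta_-,u)\big]\ge J^*(\theta)>\max\{J^*(\theta_+),J^*(\theta_-)\}.$$

Hence, if $\Theta$ has an interior point, then $\rho(\varepsilon)>0$ and no controller is self-optimizing.

*Remark 2:* The fixed gain $K^*(\theta)$ has cost $J^*(\theta)$ on both $\theta_+$ and $\theta_-$. On average over these two systems, learning therefore brings no benefit at all.

For the next result, let $X^0(\theta)$ solve $(A+BK^0)X+X(A+BK^0)^{\mathsf T}+I=0$, and put

$$\omega=m\max_{\theta\in\Theta}\lambda_{\max}(P^0X^0P^0).$$

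*Theorem 4:* Let $\Theta$ be a compact convex set of stabilizable pairs.

(1) If $\Theta$ has an interior point, then

$$\omega\le\liminf_{\varepsilon\to0}\frac{\rho(\varepsilon)}\varepsilon\le\limsup_{\varepsilon\to0}\frac{\rho(\varepsilon)}\varepsilon\le\omega+C\operatorname{diam}\Theta .$$

The same $C$ serves for all $\Theta$ inside a fixed compact set of stabilizable pairs.

(2) Suppose that $\xi_A+\xi_BK^0(\theta)\ne0$ for all $\theta\in\Theta$ and all nonzero $[\xi_A,\xi_B]\in\operatorname{span}(\Theta-\Theta)$. Then a self-optimizing controller exists for all small $\varepsilon$. This applies in particular when $B$ is known.

*Remark 3:* Differentiating (2) gives $J^*=\operatorname{tr}P^0+\varepsilon\operatorname{tr}(P^0X^0P^0)+O(\varepsilon^2)$. The price of adaptation thus has the same order as the risk premium itself. For a scalar system and a small neighborhood $\Theta$, adaptation asymptotically doubles that premium.

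Finally, consider the discrete-time model $x_{t+1}=\theta z_t+w_t$ with independent $N(0,I)$ noise, and replace the integral in $J_T$ by a sum over $t<T$. For $0\le P<I/\varepsilon$, put $\tilde P=P(I-\varepsilon P)^{-1}$ and define $\mathcal T_\theta$ by

$$x^{\mathsf T}\mathcal T_\theta(P)x=\min_u\,[q(z)+(\theta z)^{\mathsf T}\tilde P\theta z].$$

The counterpart of A1) at $\theta$ is that the iterates $\mathcal T_\theta^s(0)$ increase to some $P<I/\varepsilon$, whose minimizing gain $K$ makes $(I-\varepsilon P)^{-1}(A+BK)$ Schur stable.

*Theorem 5:* Let this condition hold at $\theta$. Let $E^{\mathsf T}E\le\varepsilon R$ and $E^{\mathsf T}\tilde P(A+BK)\ne0$, and put $\theta_\pm=\theta\pm E[-K,I]$. There is $c>0$ such that every controller exceeds the known-parameter optimal cost by at least $c$ on one of $\theta,\theta_+,\theta_-$. Arbitrarily small such $E$ exist whenever $A\ne0$.

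## III. Proof

We first state four lemmas. When $R_S>0$, let $u=K_Px$ minimize $F_S(P;z)$, and put

$$A_P=A+BK_P+\varepsilon P,\qquad G=\varepsilon I-BR_S^{-1}B^{\mathsf T}.$$

Direct expansion gives

$$\mathcal R_S(P+D)=\mathcal R_S(P)+A_P^{\mathsf T}D+DA_P+DGD,\qquad A_{P+D}=A_P+GD. \tag{7}$$

By the *$S$-flow* we mean the solution of $dP/ds=\mathcal R_S(P)$ on its maximal interval of existence.

*Lemma 1:* Let A1) hold and $\theta\in\Theta$.

(1) Suppose $\mathcal R_S(\bar P)<0$. The $S$-flow $P(s)$ from $\bar P$ satisfies $\mathcal R_S(P(s))<0$, and it stays above every $P\le\bar P$ with $\mathcal R_S(P)\ge0$. Either $\operatorname{tr}P(s)\to-\infty$, or $P(s)$ converges to a solution $P$ of $\mathcal R_S(P)=0$ for which $A_P$ has no eigenvalue in the open right half-plane.

(2) There is $\bar P>0$ with $\mathcal R_0(\bar P)<0$, and the $0$-flow from any such $\bar P$ decreases to $P^*$. The $0$-flow $P^{(s)}$ from zero increases to $P^*$. Every $P\ge0$ with $\mathcal R_0(P)\le0$ satisfies $P\ge P^*$.

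(3) Let $\theta=\theta_p$, $S=S_p$ and $R_S>0$, and take $\bar P$ as in (2). Along the $S$-flow from $\bar P$, the trace decreases to $g(p)$. If $g(p)>-\infty$, the limit $P$ satisfies $P\le P^*$, and $(S^{1/2}Z,A_P)$ is detectable, where $Z=[I,K_P^{\mathsf T}]^{\mathsf T}$.

*Lemma 2:* Let $u$ be admissible, let $J_T(\theta,u)<\infty$, and let $H(t)$ be a bounded measurable deterministic matrix function. There is a probability $\tilde{\mathbb P}\ll\mathbb P_\theta$ on $[0,T]$ under which $dx=(\theta z+Hx)dt+d\tilde w$, with $\tilde w$ a Wiener process, and $\tilde{\mathbb E}\int_0^T|z|^2dt<\infty$. Moreover, for every $\vartheta\in\Theta$,

$$J_T(\vartheta,u)\ge\tilde{\mathbb E}\int_0^T\Big[q(z)-\frac1\varepsilon|(\theta-\vartheta)z+Hx|^2\Big]dt. \tag{8}$$

For a process with $dY=a\,dt+b^{\mathsf T}dw$, write $\mathcal AY=a+\frac\varepsilon4|b|^2$. If $\mathcal AY\le0$ between locally finitely many downward jumps, then $e^{\varepsilon Y/2}$ is a supermartingale.

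*Lemma 3 (safeguard):* Let A1) and A2) hold. There are $r_0>0$, matrices $\bar P(\vartheta)>0$ with $\mathcal R_{\vartheta,0}(\bar P(\vartheta))<0$ for $\vartheta\in\Theta$, and a control rule independent of the true parameter, with the following properties. The rule can start at any state with $|x|>r_0$. It uses inputs $|u|\le C|x|$, and it stops, if at all, at a state with $|x|\le r_0$. For each true $\theta\in\Theta$ there is a process $U\ge0$, defined while the rule runs and having only downward jumps, such that:

1. $q(z)+\mathcal AU\le0$;
2. at the start, $U\le x^{\mathsf T}\bar P(\vartheta)x$ for all $\vartheta\in\Theta$;
3. at the stop, $U\ge x^{\mathsf T}Px$ whenever $P\le\bar P(\vartheta)$ and $P\le P^*(\vartheta)+I$ for some $\vartheta\in\Theta$.

*Lemma 4 (feedbacks):* Let A1), A2) and (3) hold, and let $\delta>0$. There are a finite open cover $\{O_j\}$ of $\mathcal M$, functions $V_j\in C^2(\mathbb R^n)$ and Borel maps $k_j$ of linear growth such that:

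1. for all $(\vartheta,S,\ell)\in O_j$ and all $x$, with $u=k_j(x)$,
$$z^{\mathsf T}(W-S/\varepsilon)z+\nabla V_j^{\mathsf T}\vartheta z+\tfrac12\Delta V_j+\tfrac\varepsilon4|\nabla V_j|^2\le\ell+\delta; \tag{9}$$
2. for some $\vartheta_j\in\Theta$, we have $V_j=x^{\mathsf T}\bar P(\vartheta_j)x$ for all large $|x|$, and $V_j=x^{\mathsf T}P_jx$ for $|x|\le r_0$, where $P_j\le\bar P(\vartheta_j)$ and $P_j\le P^*(\vartheta_j)+I$.

### A. Proof of Theorem 1

We may assume $g(p)>-\infty$. Write $\theta=\theta_p$ and $S=S_p$. Let $P$ be the limit in Lemma 1(3), and let $K=K_P$. Then

$$F_S(P;z)=(u-Kx)^{\mathsf T}R_S(u-Kx),\qquad F_0(P;z)=F_S(P;z)+z^{\mathsf T}Sz/\varepsilon. \tag{10}$$

Since $J(\theta,u)<\infty$ and $J_T$ is nondecreasing in $T$, we have $J_T(\theta,u)\le C(1+T)$ for all $T$.

Apply Lemma 2 with $H=\varepsilon P$. The resulting measures are consistent in $T$. Itô's formula for $x^{\mathsf T}Px$ gives

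$$\tilde{\mathbb E}\int_0^T[q-\varepsilon|Px|^2]dt=f(T)+T\operatorname{tr}P+x_0^{\mathsf T}Px_0-\tilde{\mathbb E}\,x(T)^{\mathsf T}Px(T), \tag{11}$$

where $f(T)=\tilde{\mathbb E}\int_0^TF_0(P;z)dt\ge0$. The main step is to control the last term of (11).

By detectability, $A_P-YS^{1/2}Z$ is stable for some matrix $Y$. Under $\tilde{\mathbb P}$,

$$dx=\big[(A_P-YS^{1/2}Z)x+YS^{1/2}Zx+B(u-Kx)\big]dt+d\tilde w .$$

By (10), the last two terms of the drift have squared norm at most $CF_0(P;z)$. A quadratic Lyapunov function for the stable matrix therefore yields

$$\tilde{\mathbb E}|x(T)|^2+\tilde{\mathbb E}\int_0^T|x|^2dt\le C_1(1+T+f(T)), \tag{12}$$

with $C_1$ independent of $T$.

Choose $s$ so large that $P^{(s)}\ge P^*-I/(2C_1)$. Then $P^{(s)}-P\ge-I/(2C_1)$. Apply Lemma 2 on $[0,T+s]$, with $H=\varepsilon P$ up to time $T$ and $H(t)=\varepsilon P^{(T+s-t)}$ afterwards. Itô's formula for $x^{\mathsf T}P^{(T+s-t)}x$ and the definition of $\mathcal R_0$ show that

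$$\tilde{\mathbb E}\int_T^{T+s}[q-|Hx|^2/\varepsilon]dt\ge\tilde{\mathbb E}\,x(T)^{\mathsf T}P^{(s)}x(T).$$

Combining this with (11), (12) and (8) at $\vartheta=\theta$, we obtain

$$C(1+T+s)\ge f(T)+T\operatorname{tr}P+x_0^{\mathsf T}Px_0-\tfrac12(1+T+f(T)).$$

Hence $f(T)=O(T)$. By (12), $\tilde{\mathbb E}|x(T)|^2$ is then bounded along some sequence $T_k\to\infty$.

Now average (8) over $\vartheta=\theta_i$, with $H=\varepsilon P$. The cross terms cancel because $\sum_ip_i(\theta-\theta_i)=0$. By (10) and (11),

$$\sum_ip_iJ_T(\theta_i,u)\ge\tilde{\mathbb E}\int_0^TF_S(P;z)dt+T\operatorname{tr}P+x_0^{\mathsf T}Px_0-\tilde{\mathbb E}\,x(T)^{\mathsf T}Px(T).$$

The integral is nonnegative. Dividing by $T=T_k$ and letting $k\to\infty$ completes the proof. ∎

### B. Proof of Theorem 2

Necessity follows from Theorem 1, since $\theta_p\in\Theta$. Formula (6) follows from the equivalence by taking $\lambda=J^*+\text{const}$. It remains to prove sufficiency. Note that (3), applied to point masses, gives $\lambda\ge J^*>0$.

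*Step 1: one stage.* Fix $\delta>0$ and take the feedbacks of Lemma 4. Choose $r>\max\{r_0,|x_0|\}$ so large that $V_j=x^{\mathsf T}\bar P(\vartheta_j)x$ for $|x|\ge r$ and all $j$. Put

$$b=2\max_j\max_{|x|\le r}|V_j(x)|.$$

For $h>0$, choose the grid so that every $\theta\in\Theta$ has an index $i_0$ with $|\theta_{i_0}-\theta|+|\lambda(\theta_{i_0})-\lambda(\theta)|\le h$. Then choose $\sigma$ as in Section II-C.

Let $\theta$ be the true parameter. Define

$$\Psi=\frac1\eta\log\Big(\frac1N\sum_ie^{\eta L_i}\Big)-L_{i_0}+\frac b{\sigma^2}|p-\hat p|^2 .$$

Then $\Psi=0$ at the start of the stage, and $\Psi\ge-\eta^{-1}\log N$ throughout. Let $U=V_{j(\hat p)}(x)$ in the learning mode, and let $U$ be the process of Lemma 3 in the safeguard mode. Set

$$Y(t)=\int_0^t[q(z)-\lambda(\theta)]ds+U(t)+\Psi(t).$$

All jumps of $Y$ within a stage are downward. When $\hat p$ is updated, $U$ rises by at most $b$, while $\Psi$ falls by $b$. At changes of mode, the claim follows from properties 2 and 3 of Lemma 3 and property 2 of Lemma 4.

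In the safeguard mode, $\Psi$ is constant, so $\mathcal AY\le-\lambda(\theta)\le0$.

In the learning mode, $z$ and $\nabla V_j$ are bounded by a constant that depends only on the feedbacks, the $V_j$ and $r$. Let $L_\theta$ be defined by (4) with $\theta$ in place of $\theta_i$, and put $e=(\theta_p-\theta)z$. Substituting (1) into (4) gives

$$\sum_ip_i\,d(L_i-L_\theta)=\frac2\varepsilon e^{\mathsf T}dw-\Big[\frac{|e|^2+z^{\mathsf T}S_pz}\varepsilon+\langle\lambda,p\rangle-\lambda(\theta)\Big]dt. \tag{13}$$

The difference between $d\Psi$ and (13) consists of three terms:

- $d(L_\theta-L_{i_0})$, whose drift and diffusion coefficients are $O(h)$, with a constant independent of the grid;
- the Itô correction of the logarithm, which is $O(\eta)dt$;
- the differential of $b|p-\hat p|^2/\sigma^2$, whose coefficients are $O(\eta)$, because $dp_i=\eta p_i(dL_i-\sum_lp_ldL_l)+O(\eta^2)dt$.

Choose first $h$ and then $\eta$ so small that these terms change $\mathcal AY$ by at most $\delta$, uniformly in $\theta$. Write $V=V_{j(\hat p)}$ and use

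$$\frac\varepsilon4\Big|\nabla V+\frac2\varepsilon e\Big|^2=\frac\varepsilon4|\nabla V|^2+\nabla V^{\mathsf T}e+\frac{|e|^2}\varepsilon .$$

The terms $|e|^2/\varepsilon$ cancel, and $\theta z+e=\theta_pz$. Therefore

$$\mathcal AY\le z^{\mathsf T}(W-S_p/\varepsilon)z+\nabla V^{\mathsf T}\theta_pz+\tfrac12\Delta V+\tfrac\varepsilon4|\nabla V|^2-\langle\lambda,p\rangle+\delta\le2\delta .$$

The last inequality is (9), since $\mu(p)\in O_{j(\hat p)}$.

*Step 2: successive stages.* On $[t_{k-1},t_k)$, with $t_0=0$, use the design of Step 1 with $\delta=1/k$ and with radii that increase in $k$. A running safeguard is not interrupted at $t_k$. Let $b_k$ be the value of $b+\eta^{-1}\log N$ in stage $k$. It depends on neither $\theta$ nor the times $t_l$.

During stage $k$ we have $U+\Psi\ge-b_k$. At time $t_k$, the process $Y$ rises by at most $b_k+b_{k+1}$. Also $Y(0)\le b_1$. The supermartingale inequality gives, for $T\in[t_{k-1},t_k)$,

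$$J_T(\theta,u)\le\lambda(\theta)T+2\int_0^T\delta(t)\,dt+2\sum_{l\le k}b_l ,$$

where $\delta(t)=1/l$ in stage $l$. Choose $t_k\uparrow\infty$ with $t_{k-1}\ge k\sum_{l\le k}b_l$ for $k\ge2$. Then $J(\theta,u)\le\lambda(\theta)$ for all $\theta\in\Theta$.

*Step 3: admissibility.* Under the measure that makes $x-x_0$ a Wiener process, the rules define $u$ successively between switching times. These times do not accumulate, because $x$ is continuous, $p$ is continuous within each stage, and the safeguard switches locally finitely often. On each $[0,T]$ we have $|u|\le C_T(1+|x|)$. Beneš's criterion [26, Cor. 3.5.16] says that the Girsanov exponential of a nonanticipative drift of linear growth is a martingale. It provides the required weak solution for every $\theta$. ∎

### C. Proof of Theorem 3

Write $P=P^*(\theta)$ and $K=K^*(\theta)$, and let $p$ be uniform on $\theta_\pm$. Then $\theta_p=\theta$, and

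$$F_{\theta,S_p}(P;z)=(u-Kx)^{\mathsf T}(R-E^{\mathsf T}E/\varepsilon)(u-Kx). \tag{14}$$

Thus $P$ solves the averaged equation and $g(p)=J^*(\theta)$. Theorem 1 gives the first inequality.

Next,
$$F_{\theta_\pm,0}(P;z)=(u-Kx)^{\mathsf T}R(u-Kx)\pm2x^{\mathsf T}PE(u-Kx),$$
so that

$$\mathcal R_{\theta_\pm,0}(P)=-PER^{-1}E^{\mathsf T}P. \tag{15}$$

This matrix is negative semidefinite and nonzero. By Lemma 1(2), $P^*(\theta_\pm)\le P$, and equality is impossible. Hence $J^*(\theta_\pm)<J^*(\theta)$. At an interior point $\theta$, any small nonzero $E$ meets the hypotheses, which proves the last assertion. ∎

### D. Proof of Theorem 4

Let $\varepsilon$ be small, so that A1), A2) and (6) hold. All constants below are uniform in $\varepsilon$ and on compact sets of stabilizable pairs. At a given $\theta$, write $P=P^*(\theta)$, $K=K^*(\theta)$ and $Z=[I,K^{\mathsf T}]^{\mathsf T}$, and let $X$ solve $A_*X+XA_*^{\mathsf T}+I=0$.

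Put $D=P-P^*(\theta+E[-K,I])$, which is $O(|E|)$. By (7) and (15), first $D=O(|E|^2)$, and then

$$A_*^{\mathsf T}D+DA_*=-PER^{-1}E^{\mathsf T}P+O(|E|^3).$$

Multiplying by $X$ and taking traces gives

$$J^*(\theta+E[-K,I])=J^*(\theta)-\operatorname{tr}(PXPER^{-1}E^{\mathsf T})+O(|E|^3). \tag{16}$$

*Lower bound.* Fix an interior point $\theta$ and $a\in(0,1)$. Let $v$ be a unit eigenvector for the largest eigenvalue of $PXP$. With $e_1,\dots,e_m$ the standard basis, put

$$E_j=\sqrt{am\varepsilon}\;v\,e_j^{\mathsf T}R^{1/2}.$$

Let $p$ be uniform on the $2m$ points $\theta\pm E_j[-K,I]$. The average of $E_j^{\mathsf T}E_j$ is $a\varepsilon R$, so $g(p)=J^*(\theta)$, as in (14). By (6) and (16),

$$\rho(\varepsilon)\ge am\varepsilon\,\lambda_{\max}(PXP)+O(\varepsilon^{3/2}).$$

Let $\varepsilon\to0$ and then $a\to1$. Since the interior of $\Theta$ is dense in $\Theta$, the lower bound in (1) follows.

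*Upper bound.* Let $g(p)>-\infty$, $\theta=\theta_p$ and $S=S_p$. Put $\xi_i=\theta_i-\theta$, and let $E_i$ consist of its last $m$ columns. Then

$$\xi_i=[\xi_iZ,0]+E_i[-K,I].$$

Define $s=\sum_ip_i|\xi_iZ|^2=\operatorname{tr}(Z^{\mathsf T}SZ)$. Since $R_S>0$, we have

$$\sum_ip_iE_i^{\mathsf T}E_i=S^{uu}<\varepsilon R. \tag{17}$$

Let $P-D$, with $D\ge0$, be the solution whose trace is $g(p)$. For every $x$,

$$0\le F_S(P-D;Zx)=-x^{\mathsf T}Z^{\mathsf T}SZx/\varepsilon-2x^{\mathsf T}DA_*x+\varepsilon|Dx|^2 .$$

Averaging over $x\sim N(0,X)$ gives $\varepsilon\operatorname{tr}D+C(\varepsilon\operatorname{tr}D)^2\ge cs$. As $s$ is bounded, this implies

$$g(p)\le J^*(\theta)-cs/\varepsilon. \tag{18}$$

Now expand $J^*$ to second order at $\theta$. The linear terms cancel after averaging. Equation (16) gives the Hessian in the directions $E[-K,I]$, and (17) gives

$$\sum_ip_i\operatorname{tr}(PXPE_iR^{-1}E_i^{\mathsf T})\le m\varepsilon\,\lambda_{\max}(PXP),\qquad\sum_ip_i|\xi_i|^2\le C(s+\varepsilon).$$

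Bounding the mixed terms by the Cauchy–Schwarz inequality, we get

$$J^*(\theta)-\langle J^*,p\rangle\le m\varepsilon\,\lambda_{\max}(PXP)+C\sqrt{s\varepsilon}+Cs+C\varepsilon\operatorname{diam}\Theta .$$

For small $\varepsilon$, we have $C\sqrt{s\varepsilon}+Cs-cs/\varepsilon\le C'\varepsilon^2$. Together with (18) and (6), this proves (1).

Under the hypothesis of (2), compactness and continuity give $|\xi_i|^2\le C|\xi_iZ|^2$ for small $\varepsilon$. Hence $\langle J^*,p\rangle\ge J^*(\theta)-Cs$. By (18), $\lambda=J^*$ satisfies (3) for small $\varepsilon$, and Theorem 2 applies. ∎

### E. Proof of Theorem 5

Put $\gamma(P)=-\varepsilon^{-1}\log\det(I-\varepsilon P)$. For $w\sim N(0,I)$,

$$\frac2\varepsilon\log\mathbb E\exp\Big(\frac\varepsilon2(y+w)^{\mathsf T}P(y+w)\Big)=y^{\mathsf T}\tilde Py+\gamma(P). \tag{19}$$

So if $0\le P'<I/\varepsilon$ and $\mathcal T_\vartheta(P')\le P'$, the minimizing feedback has cost at most $\gamma(P')$ on $\vartheta$.

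Let $P_\pm=\mathcal T_{\theta_\pm}(P)$. The input $u=Kx$ shows that $P_\pm\le P$. At this input, the gradient in $u$ of the minimized expression is $\pm2E^{\mathsf T}\tilde P(A+BK)x$, so $P_\pm\ne P$. By monotonicity, $\mathcal T_{\theta_\pm}(P_\pm)\le P_\pm$. The optimal costs at $\theta_\pm$ are therefore at most $\gamma(P_\pm)<\gamma(P)$. It suffices to show that $J(\theta,u)<\infty$ implies

$$\tfrac12[J(\theta_+,u)+J(\theta_-,u)]\ge\gamma(P). \tag{20}$$

Let $\Sigma=(I-\varepsilon P)^{-1}$, and let $\tilde{\mathbb P}$ be the law under which $x_{t+1}$ is conditionally $N(\Sigma\theta z_t,\Sigma)$. This is the transition law of $\theta$ tilted by $\exp(\frac\varepsilon2x_{t+1}^{\mathsf T}Px_{t+1})$. Let $h_t$ be its conditional relative entropy with respect to the transition law of $\theta$. By induction on $t$, the entropy inequality (21) below shows that $\tilde{\mathbb E}|z_t|^2<\infty$. With $d_t=u_t-Kx_t$, (19) gives

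$$\tilde{\mathbb E}\big[q(z_t)-2h_t/\varepsilon+x_{t+1}^{\mathsf T}Px_{t+1}\big]\ge\tilde{\mathbb E}\big[x_t^{\mathsf T}Px_t+d_t^{\mathsf T}Rd_t\big]+\gamma(P).$$

Put $f(T)=\sum_{t<T}\tilde{\mathbb E}\,d_t^{\mathsf T}Rd_t$. After time $T$, tilt for $s$ further steps with $\mathcal T_\theta^{s-1}(0),\dots,\mathcal T_\theta^0(0)$ in place of $P$. Then (21) gives

$$J_{T+s}(\theta,u)\ge f(T)+\tilde{\mathbb E}\,x_T^{\mathsf T}(\mathcal T_\theta^s(0)-P)x_T .$$

Since $\Sigma(A+BK)$ is Schur stable, $\sum_{t\le T}\tilde{\mathbb E}|x_t|^2\le C(1+T+f(T))$. Taking $s$ large, we get $f(T)=O(T)$. So $\tilde{\mathbb E}|x_T|^2$ is bounded along a sequence tending to infinity.

The average of the conditional relative entropies with respect to $\theta_+$ and $\theta_-$ is $h_t+\frac12|Ed_t|^2$. Since $E^{\mathsf T}E\le\varepsilon R$, (21) gives

$$\tfrac12[J_T(\theta_+,u)+J_T(\theta_-,u)]\ge T\gamma(P)-\tilde{\mathbb E}\,x_T^{\mathsf T}Px_T ,$$

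which proves (20).

Finally, $RK+B^{\mathsf T}\tilde P(A+BK)=0$, so $A+BK=0$ forces $K=0$ and $A=0$. As $\tilde P>0$, suitable $E$ exist whenever $A\ne0$. ∎

## IV. Conclusions

We have determined which long-run risk-sensitive costs one adaptive controller can guarantee on a family of linear systems. The known-parameter optimum is out of reach when both system matrices are unknown. The exact loss is given by (6), and it is of first order in the risk parameter.

Several questions remain. The matching controller needs A2), full state observation and nonsingular noise, and we make no claim about its computational efficiency. In discrete time we have proved only the impossibility result. It would be of interest to find the achievable costs for large risk parameters without a common robust controller, and to treat output feedback.

## Appendix

*Proof of Lemma 1:* (1) By (7), $\mathcal R_S(P(s))$ solves the linear equation $\dot\Xi=A_{P(s)}^{\mathsf T}\Xi+\Xi A_{P(s)}$. It is therefore congruent to its initial value, and $P(s)$ is strictly decreasing.

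For a constant $P$, the difference $D=P(s)-P$ along any $S$-flow satisfies

$$\dot D=\mathcal R_S(P)+\Phi^{\mathsf T}D+D\Phi,\qquad\Phi=A_P+GD/2 .$$

So $D$ stays positive semidefinite if $D(0)\ge0$ and $\mathcal R_S(P)\ge0$, and likewise with both inequalities reversed. This proves the comparison statement.

If the trace is bounded below, the flow exists for all $s$ and converges to an equilibrium $P$. With $D=P(s)-P>0$, (7) gives

$$A_PD^{-1}+D^{-1}A_P^{\mathsf T}+G<0. \tag{A.1}$$

For a left eigenvector $v$ of $A_P$ with eigenvalue $\zeta$, this reads $2\operatorname{Re}\zeta\cdot v^*D^{-1}v<-v^*Gv$. Since $D\to0$, we obtain $\operatorname{Re}\zeta\le0$.

(2) If $A_*^{\mathsf T}\Pi+\Pi A_*=-I$, then $\bar P=P^*+t\Pi$ works for small $t>0$.

Now take any $\bar P>0$ with $\mathcal R_0(\bar P)<0$, and any solution $P$ of (2) with $0\le P<\bar P$. Since $Q>0$, we have $P>0$. Inequality (A.1) holds with $D=\bar P-P$. Using (7) with increment $-P$, and $\mathcal R_0(0)=Q>0$, we also have

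$$A_PP^{-1}+P^{-1}A_P^{\mathsf T}-G<0 .$$

Adding the two inequalities shows that $A_P$ is stable. The stabilizing solution is unique, so $P=P^*$.

The flow from $\bar P$ stays above zero by (1), and hence converges to $P^*$. The flow from zero is increasing, and it stays below every $P\ge0$ with $\mathcal R_0(P)\le0$, including $P^*<\bar P$. Thus it also converges to $P^*$, and the last assertion follows.

(3) Since $\mathcal R_S\le\mathcal R_0$, part (1) applies to $\bar P$. Every solution of $\mathcal R_S=0$ below $P^*$ lies below the flow. Conversely, a limit $P$ of the flow satisfies $P\le\bar P$ and $\mathcal R_0(P)\ge0$, so $P\le P^*$ by (1) and (2). This proves the statement about $g(p)$.

If detectability fails, then by (1) there are $v\ne0$ and a purely imaginary $\zeta$ with $A_Pv=\zeta v$ and $SZv=0$. Both nonnegative forms in (10), extended to complex vectors, vanish at $Zv$. Hence $\mathcal R_0(P)v=0$ and $A_P^0v=\zeta v$, where $A_P^0$ is the closed-loop matrix of $P$ for $S=0$.

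With $D=P^*-P$, (7) gives $\mathcal R_0(P)+A_*^{\mathsf T}D+DA_P^0=0$. Thus $(A_*^{\mathsf T}+\zeta I)Dv=0$, and so $Dv=0$. By (7) again, $A_*v=A_P^0v=\zeta v$, which contradicts stability. ∎

*Proof of Lemma 2:* We use the entropy inequality, valid for $Y\ge0$:

$$\log\mathbb Ee^Y\ge\tilde{\mathbb E}Y-\mathrm{KL}(\tilde{\mathbb P}\,\|\,\mathbb P). \tag{21}$$

Let $\tau_k=T\wedge\inf\{t:\int_0^t|z|^2ds\ge k\}$. The stochastic exponential of $\int(Hx)^{\mathsf T}dw$, stopped at $\tau_k$, defines a probability $\tilde{\mathbb P}_k$. Put $f_k(t)=\tilde{\mathbb E}_k\int_0^{t\wedge\tau_k}|u|^2ds$.

The state equation is linear, so $\tilde{\mathbb E}_k|x(t\wedge\tau_k)|^2\le C(1+f_k(t))$, with $C$ independent of $k$. Applying (21) at time $t$ gives

$$\lambda_{\min}(R)f_k(t)\le J_T(\theta,u)+\frac1\varepsilon\tilde{\mathbb E}_k\int_0^{t\wedge\tau_k}|Hx|^2ds\le C\Big(1+\int_0^tf_k\,ds\Big).$$

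By Gronwall's inequality, $\tilde{\mathbb E}_k\int_0^{\tau_k}|z|^2ds$ is bounded in $k$. The stopped densities therefore have bounded entropy and are uniformly integrable. Their limit defines $\tilde{\mathbb P}$, and monotone convergence gives $\tilde{\mathbb E}\int_0^T|z|^2dt<\infty$.

By Girsanov's formula,
$$\mathrm{KL}(\tilde{\mathbb P}\,\|\,\mathbb P_\vartheta)=\frac12\tilde{\mathbb E}\int_0^T|(\theta-\vartheta)z+Hx|^2dt .$$
Now (21) gives (8). ∎

*Proof of Lemma 3:* Under A2)(a), take $\bar P(\vartheta)=\bar P$, $u=\bar Kx$ and $U=x^{\mathsf T}\bar Px$, and stop when $|x|=r_0$. Then $q+\mathcal AU\le-c|x|^2+\operatorname{tr}\bar P$, which is nonpositive if $r_0$ is large. Properties 2 and 3 are immediate.

For A2)(b), note that every $\theta\in\Theta$ is stabilizable. By compactness, there are gains $K_i$ and matrices $I\le\Pi_i\le MI$, indexed by $i$ modulo $N_0$, and $\alpha>0$, such that each $\theta$ has an index $i(\theta)$ with

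$$2x^{\mathsf T}\Pi_i(A+BK_i)x\le-\alpha\,x^{\mathsf T}\Pi_ix\qquad\text{for }i=i(\theta).$$

The rule keeps an index $i$ and a scalar $y$, and applies $u=K_ix$. Write $v=x^{\mathsf T}\Pi_ix$.

- It starts with $i=0$ and $y=2M|x|^2$.
- Between switches, $\dot y=-\alpha y$.
- When $v=y$, it replaces $i$ by $i+1$ and $y$ by $2My$.
- It stops when $y=r_0^2$.

Thus $|x|^2\le v\le y$ always, and $v\le y/2$ just after the start or a switch. Switches cannot accumulate, since each multiplies $y$ by $2M$ and $x$ is locally bounded.

Let $q(z)\le C_1|x|^2$ for all the gains. Choose $c_0$ with $\alpha c_0\ge C_1+1$ and $c_0I\ge P^0(\vartheta)+2I$ on $\Theta$. Put $\Lambda=2(2M)^{N_0}$, and take an integer $l\ge2$ with $2^l\ge\Lambda$. With $d\in\{0,\dots,N_0-1\}$ the residue of $i(\theta)-i$, define

$$U=\begin{cases}2c_0(2M)^dy,&d\ge1,\\ c_0\,(y+\Lambda v^ly^{1-l}),&d=0.\end{cases}$$

Just after the start or a switch, $U\le2c_0(2M)^dy$ in both cases. Just before a switch with $d=0$, we have $U\ge2c_0(2M)^{N_0}y$. Hence no switch increases $U$.

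If $d\ge1$, then $q+\mathcal AU\le-y$. If $d=0$, put $\phi=v^ly^{1-l}$. Its drift, apart from the term $\frac12\Delta\phi$, is at most $-l\alpha\phi+(l-1)\alpha\phi\le0$. Since $v\le y$, we also have $\Delta\phi\le C$ and $|\nabla\phi|^2\le Cy$. So

$$q+\mathcal AU\le-y+C_2+\varepsilon C_3y ,$$

with $C_2$ and $C_3$ independent of $\varepsilon$ and $r_0$. Property 1 holds if $\varepsilon\le1/(2C_3)$ and $r_0^2\ge2C_2$.

At the start, $U\le c_0\Lambda|x|^2$. Choose $\beta\ge2$ with $\beta P^0(\vartheta)\ge c_0\Lambda I$ on $\Theta$, and set $\bar P(\vartheta)=\beta P^0(\vartheta)$. This gives property 2. Testing with $u=K^0x$ gives

$$\mathcal R_{\vartheta,0}(\beta P^0)\le(1-\beta)Q+\varepsilon\beta^2(P^0)^2 .$$

Let $\varepsilon_0\le1/(2C_3)$ be so small that, for $\varepsilon\le\varepsilon_0$, this bound is negative definite and $P^*\le P^0+I$ on $\Theta$. At the stop, $U\ge c_0r_0^2\ge x^{\mathsf T}(P^*(\vartheta)+I)x$, which gives property 3. ∎

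*Proof of Lemma 4:* Fix $\mu(p)=(\theta,S,\ell)\in\mathcal M$. For a function $V$, denote the left side of (9), with $\vartheta=\theta$, by $\mathcal H_S(x,u)$. We will construct $V$ and $k$ that satisfy property 2 with $\vartheta_j=\theta$, together with $|\nabla V|\le C|x|$ and

$$\mathcal H_S(x,k(x))\le\ell+\delta/2-\nu|x|^2\qquad\text{for some }\nu>0. \tag{A.2}$$

Changing the triple by $\tau$ changes the two sides of (9) by at most $C|\tau|(1+|x|^2)$. So (A.2) implies (9) on a neighborhood of $\mu(p)$, and compactness of $\mathcal M$ finishes the proof.

Follow the $0$-flow from $\bar P(\theta)$ until it reaches a matrix $P_1\le P^*(\theta)+I$. This is possible by Lemma 1(2), and $P_1>0$. We distinguish two cases.

*Case (i): $R_S\ge0$.* Let $p'$ give weight $1-t$ to $p$ and weight $t$ to the point $\theta$. Its mean is $\theta$, and $S'=S_{p'}=(1-t)S$ satisfies $R_{S'}\ge tR>0$. For small $t>0$, (3) gives $g(p')\le\langle\lambda,p'\rangle\le\ell+\delta/4$. By Lemma 1(3), the $S'$-flow from $P_1$ reaches a matrix $P_2\le P_1$ with $\operatorname{tr}P_2\le\ell+\delta/2$.

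*Case (ii): $R_S$ has a negative eigenvalue.* Put $S'=0$ and $P_2=P_1$.

In both cases, $P_2$ is joined to $\bar P(\theta)$ within the open set $\{\mathcal R_{S'}<0\}$. Take a smooth path $\Gamma:[0,1]\to\{\mathcal R_{S'}<0\}$ from $P_2$ to $\bar P(\theta)$, and $\nu>0$ with $\mathcal R_{S'}(\Gamma)\le-3\nu I$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\kappa>0$ and $r_1>r_0$, put

$$P(x)=\Gamma\big(\psi(\kappa\log(|x|/r_1))\big),\qquad V(x)=x^{\mathsf T}P(x)x,\qquad k^0(x)=K_{P(x)}x,$$

where $P(0)=P_2$ and the gain is computed for $S'$. Then $V$ satisfies property 2. Also

$$\nabla V=2P(x)x+O(\kappa|x|),\qquad\Delta V=2\operatorname{tr}P(x)+O(\kappa).$$

The error terms are uniform in $r_1$ and vanish for $|x|\le r_1$. Since $S\ge S'$, for small $\kappa$ we get

$$\mathcal H_S(x,k^0(x))\le-2\nu|x|^2+\operatorname{tr}P_2+C\,\mathbf 1_{\{|x|>r_1\}},$$

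with $C$ independent of $r_1$. Choosing $r_1$ with $\nu r_1^2\ge C$ gives

$$\mathcal H_S(x,k^0(x))\le\operatorname{tr}P_2-\nu|x|^2 .$$

In Case (i), this is (A.2) with $k=k^0$.

In Case (ii), take $e$ with $e^{\mathsf T}R_Se<0$. The average of $\mathcal H_S(x,k^0(x)\pm ae)$ over the two signs equals $\mathcal H_S(x,k^0(x))+a^2e^{\mathsf T}R_Se$. Let $k(x)$ be the one of these two inputs that gives the smaller value, with ties resolved in favor of the plus sign. Then $k$ is Borel and of linear growth, and (A.2) holds for large $a$. ∎
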